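\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Fisher zeros of line graphs]{Fisher zeros of the Ising model on line graphs of unbounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the anti-ferromagnetic Ising model on line graphs has a zero-free region in the edge interaction $b$ that contains $(1,\infty)$ and does not depend on the maximum degree. This removes the degree bound from a theorem of Bencs, Csikv\'ari and Regts.
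At zero external field we determine the optimal region outside a fixed disk: there the closure of the zeros of all line graphs is exactly the half-plane $\Re b\le 0$.
We also show that the region is tangent to the line $\Re b=1$ at $b=1$, but does not contain the half-plane $\Re b>1$.
\end{abstract}

\maketitle

\section{Introduction}
A zero-free region for a partition function rules out phase transitions~\cite{YL} and often leads to approximation algorithms~\cite{Bar,PR}. Most known regions shrink as the maximum degree of the graph grows. The classical exceptions, such as the Heilmann--Lieb theorem~\cite{HL}, concern a fugacity or an external field. In this paper we obtain degree-independent regions in the temperature variable, for the Ising model on line graphs.

\subsection*{Removing the degree bound}
For a simple graph $G=(V,E)$ let
\[
 Z_G(\lambda,b)=\sum_{U\subseteq V}\lambda^{|U|}b^{|\partial U|},
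\]
where $\partial U$ is the set of edges between $U$ and $V\setminus U$. The model is anti-ferromagnetic when $b>1$, and zeros in the variable $b$ are called \emph{Fisher zeros}. We write $L(G)$ for the line graph of $G$.

Bencs, Csikv\'ari and Regts~\cite[Theorem~1.1]{BCR} proved that for real $b\ge1$ all roots of $Z_{L(G)}(\cdot,b)$ are real and negative. They also showed~\cite[Theorem~1.2]{BCR} that if $G$ has maximum degree at most $\Delta$ and $\lambda$ lies in a sector around the positive axis, then there are no Fisher zeros in a neighborhood of $[1,\infty)$. This neighborhood depends on $\Delta$. Our first result holds for all graphs.

\begin{theorem}\label{th:main}
Let $b_0>1$ and let $\Omega\subset\C\setminus(-\infty,0]$ be compact. There is $\tau>0$ such that for every graph $G$,
\[
 Z_{L(G)}(\lambda,b)\ne0\qquad\text{if }\lambda\in\Omega,\quad |b|\ge b_0,\quad |\arg b|\le\tau .
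\]
\end{theorem}

So the set $(\C\setminus(-\infty,0])\times(1,\infty)$, which is zero-free by real-rootedness, has an open neighborhood in $\C^2$ that is zero-free for all line graphs at once. Neither $b_0>1$ nor the compactness of $\Omega$ can be dropped; see Theorem~\ref{th:one}(ii) and Section~\ref{sec:remarks}.

To our knowledge, all earlier regions of this kind depend on the degree. For real $b$, zero-free regions in the external fields appear in~\cite{LRS,CLV}. Shao and Shi~\cite{SS} recently gave zero-free regions for log-concave Holant problems of bounded degree. On general graphs the known disk around $b=1$ has radius of order $1/\Delta$~\cite{PRS}. For real parameters some degree-independent results are available: a randomized approximation scheme for the present model~\cite{DHJM}, and spectral independence for log-concave Holant problems with bounded capacities~\cite{CCZ}. Jerrum~\cite{Jer} showed that approximation is already hard on line graphs of multigraphs.

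\subsection*{Zero external field}
For $\lambda=1$ we can say much more. Let
\[
 \cZ=\{b\in\C\mid Z_{L(G)}(1,b)=0\text{ for some graph }G\}.
\]
Outside a disk we determine the closure of this set exactly.

\begin{theorem}\label{th:large}
There is an absolute constant $R$ such that $Z_{L(G)}(1,b)\neq0$ for every graph $G$ whenever $\Re b>0$ and $|b|>R$. More precisely,
\[
 \overline{\cZ}\cap\{|b|>R\}=\{\Re b\le 0\}\cap\{|b|>R\}.
\]
\end{theorem}

At the other end of $(1,\infty)$ the zero-free region opens with the full angle $\pi$. Together with Theorem~\ref{th:large} this suggests that the whole half-plane $\Re b>1$ is zero-free. That turns out to be false.

\begin{theorem}\label{th:one}\leavevmode
\begin{itemize}
\item[(i)] There is an absolute constant $C_0$ such that no $b\in\cZ$ satisfies
\[
 \Re b\ge 1+C_0|b-1|^{3/2}.
\]
\item[(ii)] There are $b\in\cZ$ arbitrarily close to $1$ with
\[
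 \Re b>1+\tfrac1{10}|b-1|^2\log\frac1{|b-1|}.
\]
\end{itemize}
\end{theorem}

We do not compute $\tau$, $R$ or $C_0$, and we do not close the gap between (i) and (ii).

\subsection*{The method}
The proofs in~\cite{BCR} use a theorem of Wagner~\cite{Wag}, which needs the zeros of a key polynomial at each vertex to lie in a half-plane. For $0<|\arg b|<\pi/2$ this fails at suitable large degrees. We keep the vertex-by-vertex induction of~\cite{Wag} (see also~\cite{LS}), but we propagate inequalities between partition functions along with non-vanishing. Such inequalities survive averaging. We may therefore use any vertex weight that lies in a suitable convex hull of the weights allowed by Wagner's theorem, and Harnack's inequality shows that the Ising weights lie in this hull. The inequalities are similar in spirit to the complex cones of Rugh~\cite{Rugh}.

\subsection*{Organization}
Section~\ref{sec:prelim} sets up the notation and the inductive principle. Theorems~\ref{th:main}, \ref{th:large} and~\ref{th:one} are proved in Sections~\ref{sec:main}, \ref{sec:large} and~\ref{sec:one}. Section~\ref{sec:remarks} contains two remarks and a question.

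\section{Preliminaries}\label{sec:prelim}
Let $\HH=\{\Re z>0\}$ and $\DD=\{|z|<1\}$. The letter $C$ denotes constants that may change from line to line. They never depend on the graph, the vertex or its degree.

\subsection{Signatures}
Fix a graph $G=(V,E)$, which we may assume has no isolated vertices. A \emph{signature} at a vertex $v$ of degree $d$ is a complex function on $\Lambda_v=\{-d/2,-d/2+1,\dots,d/2\}$. It is \emph{symmetric} if $f(-k)=f(k)$. Consider the multilinear form
\[
 T\big((f_v)_{v\in V}\big)=\sum_{F\subseteq E}\ \prod_{v\in V}f_v\big(d_F(v)-d_G(v)/2\big).
\]
The cut of $L(G)$ defined by $F$ has $\sum_v d_F(v)(d_G(v)-d_F(v))$ edges. Hence
\begin{equation}\label{eq:ising}
 Z_{L(G)}(e^{2h},e^\beta)=e^{h|E|+\beta\sum_v d_G(v)^2/4}\;T\big((f_v)\big),\qquad f_v(k)=e^{-\beta k^2+hk}.
\end{equation}
We write a function $f$ on $\Z+d/2$ as a series $\sum_k f(k)z^k$, and regard it as a signature by restriction. We write a linear functional on signatures as $\ell(f)=\sum_k\ell_kf(k)$, with $\ell_k=0$ for $k\notin\Lambda_v$.

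A polynomial of degree at most $d$ is \emph{stable} if it has no zero in $\HH$. It is \emph{strictly stable} if it has degree $d$ and all its zeros have negative real part. A signature is (strictly) stable if its key polynomial
\[
 K_f(y)=\sum_{i=0}^d\binom di f(i-d/2)\,y^i
\]
is (strictly) stable. We use four classical facts.
\begin{itemize}
\item[(F1)] (Grace--Szeg\H o~\cite{RS}.) If $\sum P_iy^i$ and $\sum K_iy^i$ are stable of degree at most $d$, and one of them is strictly stable, then $\sum_i P_iK_i/\binom di\neq0$.
\item[(F2)] The coefficients of a strictly stable polynomial are non-zero, and the ratio of two consecutive ones lies in $\HH$. This follows from the Gauss--Lucas theorem, by evaluating $P^{(i+1)}/P^{(i)}$ at $0$.
\item[(F3)] (Sz\'asz~\cite{Sz}, see also~\cite{Kn}.) If $g(y)=1+g_1y+g_2y^2+\cdots$ is a stable polynomial, then $|g(y)|\le\exp\big(|g_1||y|+3(|g_1|^2+|g_2|)|y|^2\big)$ on $\C$.
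\item[(F4)] (Harnack.) If $p$ is holomorphic on $\DD$ and $\Re p\ge0$, then
\[
 |p(\zeta)-p(0)|\le\frac{2|\zeta|}{1-|\zeta|}\Re p(0).
\]
\end{itemize}

The next lemma is the form of Wagner's theorem~\cite[Theorem~3.2]{Wag} that we need.

\begin{lemma}\label{lem:wagner}
Fix strictly stable signatures at all vertices other than $v$, and let $\ell$ be $T$ as a function of the signature at $v$. Then $\sum_k\ell_kz^{k+d/2}$ is strictly stable. In particular, $\ell(f)\ne0$ for every stable $f$.
\end{lemma}
\begin{proof}
The polynomial $\prod_{uu'\in E}(1+x_ux_{u'})$ is non-zero if $\Re x_v\ge0$ and all other variables lie in $\HH$. For each $u\ne v$ in turn, replace $x_u^i$ by $f_u(i-d_G(u)/2)$. By (F1) this preserves non-vanishing in the remaining variables. So $\sum_k\ell_kz^{k+d/2}$ has no zero with $\Re z\geq 0$, and in particular $\ell_{-d/2}\ne0$. Replacing $F$ by $E\setminus F$ and $f_u(k)$ by $f_u(-k)$ gives $\ell_{d/2}\ne0$. The last statement is (F1).
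\end{proof}

\begin{lemma}\label{lem:laurent}
Let $N\in\Z+d/2$ and $w=\sum_{|k|\le N}w(k)z^k$. If $z^Nw$ is a strictly stable polynomial of degree $2N$, then $w$ is a stable signature.
\end{lemma}
\begin{proof}
For $y\in\HH$, the number $K_w(y)$ is the middle coefficient of $(z+y)^dz^Nw$. Now apply (F2).
\end{proof}

\subsection{Dominated signatures}
The following notions depend on a parameter $r\in[0,1)$, which is the same at all vertices.

\begin{definition}
A \emph{test} is a limit of signatures of the form $f^r$, where $(f^\zeta)_{\zeta\in\DD}$ is a holomorphic family of stable signatures and $f^0$ is symmetric. Let $W_v$ be the span of the tests at $v$. A \emph{marginal} at $v$ is a functional on $W_v$ obtained from $T$ by fixing tests at all other vertices.
\end{definition}

Symmetric stable signatures are always tests. Strict stability is an open condition, so $W_v$ consists of all signatures if $r>0$, and of the symmetric ones if $r=0$.

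Call a marginal \emph{regular} if each fixed test equals $f^r$ for a family as above whose members are strictly stable. A regular marginal is thus the member $\ell^r$ of a holomorphic family $(\ell^\zeta)$ to which Lemma~\ref{lem:wagner} applies, and $\ell^0_{-k}=\ell^0_k$. Every marginal is a limit of regular ones. Indeed, for $0<\eta<1$ the linear map
\[
 K(y)\mapsto(1+\eta y)^dK\Big(\frac{y+\eta}{1+\eta y}\Big)
\]
makes stable signatures strictly stable, preserves symmetry, and tends to the identity as $\eta\to0$.

\begin{definition}
Let $\ell$ and $m$ be functionals on $W_v$, and let $f\in W_v$.
\begin{itemize}
\item $\ell$ is \emph{admissible} if it satisfies every inequality of the form $|\ell(g)|\le|\ell(w)|$, with $g\in W_v$ and $w$ a test, that is satisfied by all marginals at $v$.
\item $m$ is \emph{$\ell$-positive} if $\Re\big(m(w)\overline{\ell(w)}\big)\ge0$ for all tests $w$. In this situation we write $p(g)=m(g)/\ell(g)$.
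\item $f$ is \emph{dominated} if $\ell(f)\ne0$ and $\Re p(f)\ge0$ for every admissible $\ell\neq0$ and every $\ell$-positive $m$.
\end{itemize}
\end{definition}

To prove $|\ell(g)|\le C|\ell(w)|$ or $\sum_k|\ell_kg(k)|\le C|\ell(w)|$ for a test $w$ and all admissible $\ell$, it is therefore enough to consider regular marginals. Note also that along a holomorphic disk of tests on which $\ell$ is not identically zero, $p$ is meromorphic with $\Re p\ge0$. So it has no poles, and (F4) applies to it.

\begin{lemma}\label{lem:transfer}
If $f_v$ is dominated for every $v$, then $T((f_v))\ne0$.
\end{lemma}
\begin{proof}
Number the vertices $1,\dots,|V|$. Call a signature at $u$ \emph{$j$-allowed} if it is a test, or if $u\le j$ and it equals $f_u$. We claim that for every $v$, fixing $j$-allowed signatures at all other vertices gives an admissible functional at $v$. For $j=0$ this is clear.

Assume the claim for $j-1$. For $v=j$ there is nothing new, so let $v\ne j$. Take a pair $(g,w)$ that defines an inequality satisfied by all marginals at $v$, and fix $j$-allowed signatures outside $\{v,j\}$. Let $\ell$ and $m$ be the functionals at $j$ obtained by placing $w$ and $g$, respectively, at $v$. By the induction hypothesis at $j$, the functional $\ell$ is admissible. By the induction hypothesis at $v$, we have $|m|\le|\ell|$ on the tests at $j$.

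We must show that $|m(f_j)|\le|\ell(f_j)|$. If $\ell=0$, then $m=0$, because the tests span $W_j$. Otherwise $\ell-cm$ is $\ell$-positive whenever $|c|=1$. Hence $\Re\big(c\,m(f_j)/\ell(f_j)\big)\le1$ for all such $c$, and the claim follows.

Since $T(1,\dots,1)\neq0$, the form $T$ is non-zero at a tuple of tests. Replace these tests by $f_1,f_2,\dots$ in turn. At each step the relevant functional is admissible and non-zero, so the value stays non-zero.
\end{proof}

We will always verify domination in the following way.

\begin{lemma}\label{lem:criterion}
Let $f\in W_v$ and let $w$ be a test. Suppose that for every admissible $\ell\ne0$ and every $\ell$-positive $m$ we have $\ell(w)\ne0$ and
\[
 |\ell(f-w)|\le\tfrac12|\ell(w)|,\qquad \big|(m-p(w)\ell)(f-w)\big|\le\tfrac12|\ell(w)|\Re p(w).
\]
Then $f$ is dominated.
\end{lemma}
\begin{proof}
We have $|\ell(f)|\ge|\ell(w)|/2$ and $p(f)-p(w)=(m-p(w)\ell)(f-w)/\ell(f)$.
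\end{proof}

\section{A zero-free region for all degrees}\label{sec:main}

\subsection{Bounds on marginals}
Let $r>0$. At a vertex of degree $d$ put $n=1$ if $d$ is odd and $n=2$ if $d$ is even. Call $k$ \emph{central} if $|k|\le n/2$. For $x\in\C^n$ let
\[
 B_x=\prod_{i=1}^n\big((1+x_i)z^{1/2}+(1-x_i)z^{-1/2}\big),\qquad w_0=B_0.
\]
By Lemma~\ref{lem:laurent}, $B_x$ is stable for $x\in\DD^n$. So it is a test if all $|x_i|\le r$.

\begin{lemma}\label{lem:growth}
For every $\sigma>0$ there is $C=C(r,\sigma)$ such that all admissible $\ell$ satisfy
\[
 |\ell_k|\le Ce^{\sigma k^2}|\ell(w_0)|\quad\text{for all }k,\qquad\quad |\ell_{n/2}-\ell_{-n/2}|\le r|\ell(w_0)|.
\]
\end{lemma}
\begin{proof}
We may assume that $\ell=\ell^r$ is a regular marginal. The polynomial $y\mapsto\ell^\zeta(B_{(y,\dots,y)})$ has degree at most $n$ and no zero in $\DD$. So its $j$th coefficient has absolute value at most $\binom nj|\ell^\zeta(w_0)|$. The linear coefficient is $n(\ell^\zeta_{n/2}-\ell^\zeta_{-n/2})$, which vanishes at $\zeta=0$. The Schwarz lemma now gives the second inequality. The central $\ell_k$ are fixed linear combinations of the coefficients, so
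\begin{equation}\label{eq:central}
 |\ell_k|\le C|\ell(w_0)|\qquad\text{for central }k.
\end{equation}

Next we bound the symmetric functional $\ell^0$. Choose a central $k_0\ge0$ that maximizes $|\ell^0_{k_0}|$, and put $a_k=\ell^0_k/\ell^0_{k_0}$. Let $N=n+2$. By Lemmas~\ref{lem:wagner} and~\ref{lem:laurent}, the polynomial
\[
 y\mapsto\ell^0\big(z^{-N/2}(1+yz)^N\big)/\ell^0_{k_0}
\]
is stable. It equals $a_{N/2}(1+y^N)$ plus a polynomial with bounded coefficients. As $1+y^N$ vanishes at $e^{i\pi/N}\in\HH$, Rouch\'e's theorem gives $|a_{N/2}|\le C$.

Now let $g(y)=\sum_{j\ge0}a_{j-k_0}y^j/j!$. This is the limit as $M\to\infty$ of
\[
 \ell^0\big(z^{-k_0}(1+yz/M)^M\big)/\ell^0_{k_0}.
\]
For $y\in\HH$ this number is a coefficient of the strictly stable polynomial $(1+yz/M)^M\sum_ka_kz^{d/2-k}$, so it is non-zero. Since $g(0)=1$, Hurwitz's theorem shows that $g$ is stable. We have already bounded $g_1$ and $g_2$. So (F3) and Cauchy's estimate give $|a_{j-k_0}|\le Cj!$, and by symmetry $|a_k|\le C\lceil|k|+1\rceil!$ for all $k$.

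Finally, the ratios $\ell^\zeta_{k+1}/\ell^\zeta_k$ lie in $\HH$ by (F2). By (F4), their absolute values change by a factor of at most $\rho=(1+r)/(1-r)$ between $\zeta=0$ and $\zeta=r$. Hence $|\ell_k|\le\rho^{|k|+1}|a_k||\ell_{k_0}|$, and \eqref{eq:central} finishes the proof.
\end{proof}

\subsection{Perturbing the Ising signature}
We call a complex function $g$ \emph{$\varepsilon$-Lipschitz} if $|g(k+1)-g(k)|\le\varepsilon$ for all $k$.

\begin{lemma}\label{lem:lipschitz}
Let $\beta_0>0$ and $0<\vartheta<\pi/2$. There is $\varepsilon_0\in(0,1]$ such that $f(k)=e^{-\beta k^2+hk+g(k)}$ is strictly stable, in every degree, whenever $\beta\ge\beta_0$, $|\Im h|\le\vartheta$ and $g$ is $\varepsilon_0$-Lipschitz.
\end{lemma}
\begin{proof}
Clearly $K_f$ has degree $d$ and $K_f(0)\neq0$. Let $y\ne0$ with $\Re y\ge0$, and write $ye^h=te^{i\varphi}$ with $t>0$ and $|\varphi|\le\pi/2+\vartheta$. Let $X$ be a random element of $\Lambda_v$ with $\Pr(X=k)$ proportional to $\binom d{d/2+k}e^{-\beta k^2}t^k$, and let $k_0$ be a most likely value. Then $K_f(y)$ is a non-zero multiple of
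\[
 \EE\, e^{i\varphi X+g(X)-g(k_0)}.
\]
The second differences of $\log\Pr(X=k)$ are at most $-2\beta$, so $\Pr(X=k_0\pm j)\le e^{-\beta_0j(j-1)}$. Hence $\operatorname{Var}X\le C$, and $\EE|e^{g(X)-g(k_0)}-1|$ tends to $0$ uniformly as $\varepsilon_0\to0$.

It remains to bound $|\EE e^{i\varphi X}|$ from below. The polynomial $\sum_i\binom di e^{\beta i(d-i)}y^i$ has only real negative roots; this is~\cite[Theorem~1.1]{BCR} for a star. So $X+d/2$ is a sum of independent Bernoulli variables, with means $p_j$, say. Using $1-as\ge(1-s)^a$ for $a,s\in[0,1]$, we get
\[
 |\EE e^{i\varphi X}|^2=\prod_j\Big(1-4p_j(1-p_j)\sin^2\frac\varphi2\Big)\ge\Big(\cos^2\frac\varphi2\Big)^{4\operatorname{Var}X}\ge\frac1C.\qedhere
\]
\end{proof}

A non-real $b$ corresponds to $g(k)=-itk^2$, which is not Lipschitz uniformly in $d$. The next lemma allows us to handle it nevertheless.

\begin{lemma}\label{lem:gauss}
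Let $\beta_0>0$ and let $Q\subset\{|\Im h|<\pi/2\}$ be compact. There are $r\in(0,1)$ and $\varepsilon,C>0$ with the following property. For $\beta\ge\beta_0$ and $h\in Q$, the signature $w(k)=e^{-\beta k^2+hk}$ is a test, and all admissible $\ell\neq0$ and $\ell$-positive $m$ satisfy
\begin{align}
 \sum_k|\ell_k|\,|w(k)|\,e^{\varepsilon|k|}&\le C|\ell(w)|,\label{eq:a}\\
 \sum_k|m_k-p(w)\ell_k|\,|w(k)|\,e^{\varepsilon|k|}&\le C|\ell(w)|\Re p(w).\label{eq:b}
\end{align}
If $Q=\{0\}$, then any $r\in(0,1)$ may be chosen.
\end{lemma}
\begin{proof}
Choose $\vartheta<\pi/2$ with $Q\subset\{|\Im h|<\vartheta\}$. Let $\Phi$ map $\DD$ conformally onto this strip, with $\Phi(0)=0$. Take any $r\in(0,1)$ with $|\Phi^{-1}|\le r$ on $Q$, and put $\varepsilon_1=r\varepsilon_0$. If $g$ is $\varepsilon_1$-Lipschitz, then Lemma~\ref{lem:lipschitz} applies to the family
\[
 f^\zeta(k)=\exp\Big(-\beta k^2+\Phi\big(\zeta\Phi^{-1}(h)/r\big)k+\zeta g(k)/r\Big).
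\]
So $we^g=f^r$ is a strictly stable test.

For \eqref{eq:a} we may assume that $\ell$ is a regular marginal. If $|\psi(k)|\le\varepsilon_1/4$ for all $k$, then $\log(1+\psi)$ is $\varepsilon_1$-Lipschitz, so $\ell(w)+\ell(w\psi)\ne0$. As $\psi$ is arbitrary,
\[
 \sum_k|\ell_kw(k)|\le\frac4{\varepsilon_1}|\ell(w)|.
\]
This bounds the central terms of \eqref{eq:a}, and it gives $|\ell(w_0)|\le Ce^{\beta n^2/4}|\ell(w)|$. For non-central $k$, Lemma~\ref{lem:growth} with $\sigma=\beta_0/2$ now gives
\[
 |\ell_kw(k)|\le Ce^{\beta_0k^2/2-\beta(k^2-n^2/4)+C|k|}|\ell(w)|\le Ce^{-\beta_0k^2/2+C|k|}|\ell(w)|.
\]
This proves \eqref{eq:a} with $\varepsilon=\varepsilon_1/4$.

For \eqref{eq:b}, let $|\psi|\le\varepsilon_1/16$ and $g(k)=\varepsilon|k|+\log(1+\psi(k))$. Then $2g$ is $\varepsilon_1$-Lipschitz, so $we^{2\zeta g}$ is a test for $\zeta\in\DD$. By (F4) at $\zeta=1/2$ and by \eqref{eq:a},
\[
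 \big|(m-p(w)\ell)\big(we^{\varepsilon|k|}(1+\psi)\big)\big|\le2|\ell(we^g)|\Re p(w)\le C|\ell(w)|\Re p(w).
\]
Subtract the case $\psi=0$. Then take $|\psi|=\varepsilon_1/16$, with phases that make all terms non-negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Lemma~\ref{lem:gauss} with $\beta_0=\log b_0$ and $Q=\frac12\log\Omega$. Write $b=e^{\beta+it}$ and $\lambda=e^{2h}$. The signature in \eqref{eq:ising} is $f(k)=w(k)e^{-itk^2}$, and
\[
 |f(k)-w(k)|\le|t|k^2|w(k)|\le2|t|\varepsilon^{-2}e^{\varepsilon|k|}|w(k)|.
\]
By \eqref{eq:a}, \eqref{eq:b} and Lemma~\ref{lem:criterion}, $f$ is dominated if $|t|\le\tau:=\varepsilon^2/(4C)$. Lemma~\ref{lem:transfer} completes the proof.
\end{proof}

\section{Fisher zeros of large absolute value}\label{sec:large}
In this section $r=3/4$. Put $\gamma(k)=e^{-k^2}$ and
\[
 \|\ell\|=\sum_k|\ell_k|\gamma(k),\qquad |g|_\gamma=\sup_k|g(k)|/\gamma(k),
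\]
so that $|\ell(g)|\le\|\ell\|\,|g|_\gamma$. By Lemma~\ref{lem:growth}, an admissible $\ell\ne0$ can be normalized by $\ell(w_0)=1$, and then $\|\ell\|\le C$.

\subsection{An estimate at $w_0$}
For $d>2$ the signature $w_0$ lies on the boundary of the set of stable signatures. Even so, an analogue of \eqref{eq:b} holds there.

\begin{lemma}\label{lem:interior}
If $\ell$ is admissible with $\ell(w_0)=1$ and $m$ is $\ell$-positive, then
\[
 \|m-p(w_0)\ell\|\le C\Re p(w_0).
\]
\end{lemma}
\begin{proof}
Suppose not. Then there is a sequence of pairs $(\ell,m)$ for which the left side is positive and $\Re p(w_0)/\|m-p(w_0)\ell\|\to0$. The graphs and degrees may vary, but we may assume that $n$ is constant.

We use Lemma~\ref{lem:gauss} with $w=\gamma$. By \eqref{eq:b} we have $\Re p(\gamma)>0$. After adding an imaginary multiple of $\ell$ to $m$ and scaling $m$, we may assume that $p(\gamma)=1$. By \eqref{eq:a} and $\|\ell\|\le C$, we have $1/C\le|\ell(\gamma)|\le C$. So by \eqref{eq:a} and \eqref{eq:b} the sums $\sum_k(|\ell_k|+|m_k|)\gamma(k)e^{\varepsilon|k|}$ are bounded. Hence a subsequence converges in $\|\cdot\|$ to a pair of sequences on $\Z+n/2$, which we again call $(\ell,m)$.

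In the limit $\Re m(w_0)=0$. Subtracting $m(w_0)\ell$ from $m$, we obtain
\[
 \ell(w_0)=1,\qquad|\ell_{n/2}-\ell_{-n/2}|\le r,\qquad m(w_0)=0,\qquad\Re p(\gamma)=1.
\]
Moreover $\Re\big(m(f)\overline{\ell(f)}\big)\ge0$ for
\begin{equation}\label{eq:tests}
 f=B_x\,(1+c\mu z)^j(1+c\mu^{-1}z^{-1})^j,\qquad |x_i|\le r,\quad j\ge0,
\end{equation}
in two cases: if $\mu=1$ and $c\in\HH$, and if $c>0$ and $\mu=(1+iy)/(1-iy)$ with $y=\pm r$. Indeed, these $f$ are tests in every degree of the given parity. To see this, replace $(x,y)$ by $\zeta(x,y)/r$ and use Lemma~\ref{lem:laurent}. We will show that $m=0$, which contradicts $\Re p(\gamma)=1$.

\emph{Central coefficients.} Near $x=0$ the function $p(B_x)$ is holomorphic with non-negative real part, and it vanishes at $0$. So it vanishes identically. The $B_x$ span the series supported on central indices, so $m_k=0$ for central $k$.

\emph{The next two coefficients.} Write $m_\pm=m_{\pm(n/2+1)}$, and let $\pi_\pm=\prod_i(1\pm x_i)$ be the extreme coefficients of $B_x$. Take $j=1$ in \eqref{eq:tests} and let $c\to0$ along a ray. This gives
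\begin{equation}\label{eq:first}
 \Re\Big(c\,(\mu\pi_+m_++\mu^{-1}\pi_-m_-)\,\overline{\ell(B_x)}\Big)\ge0.
\end{equation}
For $\mu=1$ this holds for all $c\in\HH$. So near $x=0$ the holomorphic function $(\pi_+m_++\pi_-m_-)/\ell(B_x)$ is real and non-negative. It is therefore a constant $\kappa\ge0$. Comparing coefficients gives $m_\pm=\kappa\ell_{\pm n/2}$, and also $\kappa\ell_0=0$ if $n=2$.

Suppose that $\kappa>0$. Then $\ell_{n/2}+\ell_{-n/2}=\ell(w_0)=1$, so $\ell_{\pm n/2}=(1\pm t)/2$ with $|t|\le r$. If $n=2$, set $x_2=0$. Now $\ell(B_x)=1+x_1t$. With $\mu^{\pm1}=(1-r^2\pm2iy)/(1+r^2)$ and both signs of $y$, inequality \eqref{eq:first} becomes
\[
 \Big|\Im\frac{x_1+t}{1+x_1t}\Big|\le\frac{1-r^2}{2r}=\frac7{24}\qquad\text{for all }|x_1|\le r.
\]
But this M\"obius map sends the disk $|x_1|\le r$ onto a disk of radius
\[
 \frac{r|1-t^2|}{1-r^2|t|^2}\ge\frac r{1+r^2}=\frac{12}{25}>\frac7{24}.
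\]
Hence $\kappa=0$ and $m_\pm=0$.

\emph{The remaining coefficients.} Let $j\ge2$ and suppose that $m_k=0$ for $|k|<n/2+j$. For $\mu=1$ we have $m(f)=c^j(\pi_+m_{n/2+j}+\pi_-m_{-n/2-j})$, while $\ell(f)\to\ell(B_x)$ as $c\to0$. The arguments of $c^j$, for $c\in\HH$, are dense in the circle. So the bracket vanishes for all $x$ near $0$, and $m_{\pm(n/2+j)}=0$. By induction, $m=0$.
\end{proof}

\subsection{The right half-plane}
Let $q=1/b=\delta+iy$ with $\delta>0$. We show that the signatures in \eqref{eq:ising}, with $h=0$, are dominated when $|q|$ is less than an absolute constant. By Lemma~\ref{lem:transfer} this proves the first statement of Theorem~\ref{th:large}. Throughout, $\ell$ is admissible with $\ell(w_0)=1$, and $m$ is $\ell$-positive.

If the degree is odd, the signature is a multiple of $f(k)=q^{k^2-1/4}$. Here $|f-w_0|_\gamma\le C|q|^2$, so $f$ is dominated by Lemmas~\ref{lem:interior} and~\ref{lem:criterion}.

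Now let the degree be even. By Jacobi's triple product identity, $\sum_kq^{k^2}z^k$ is a non-zero multiple of $u_s\Pi_q$, where
\[
 u_s=1+s(z+z^{-1}),\qquad s=\frac q{1+q^2},\qquad \Pi_q=\prod_{j\ge2}(1+q^{2j-1}z)(1+q^{2j-1}z^{-1}).
\]
Note that $\Re s\ge\delta/2$. The main observation is that all zeros of $\Pi_{iy}$ lie on the imaginary axis. Thus for $s'\in\HH$, the series $u_{s'}\Pi_{iy}$ is a limit of symmetric series covered by Lemma~\ref{lem:laurent}, so it is a test. Put
\[
 f=u_s\Pi_q,\qquad w=u_s\Pi_{iy},\qquad w_1=u_{1/2}\Pi_{iy}=\tfrac12w_0\Pi_{iy}.
\]

For $|q|\le e^{-2}$, comparison with the triple product at $|q|$ bounds the $k$th coefficient of $\Pi_q$ by $Ce^{-2k^2}$. So $|u_{s'}(\Pi_q-1)|_\gamma\le C$ for $|s'|\le1$. For fixed $s'$, the coefficients of this series are holomorphic in $q$ and vanish to order at least three at $0$. For small $|q|$, Cauchy's estimates therefore give
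\begin{equation}\label{eq:close}
 |2w_1-w_0|_\gamma\le C|q|^3,\qquad |f-w|_\gamma\le C|q|^2\delta .
\end{equation}
The first bound and Lemma~\ref{lem:interior} give $|2\ell(w_1)-1|\le C|q|^3$ and $|p(w_1)-p(w_0)|\le C|q|^3\Re p(w_0)$. Hence
\begin{equation}\label{eq:w1}
 \|m-p(w_1)\ell\|\le C\Re p(w_1).
\end{equation}

We next pass from $w_1$ to $w$. For a regular marginal, the affine function $s'\mapsto\ell(u_{s'}\Pi_{iy})$ has no zero in $\HH$ or vanishes identically, by Hurwitz's theorem. In both cases $|\ell(w_1)|\le C|\ell(w)|/\delta$, and this inequality extends to admissible $\ell$. So
\[
 M:=|\ell(w)|/\delta\ge1/C.
\]
The function $P(s')=p(u_{s'}\Pi_{iy})$ has non-negative real part on $\HH$, so $|P'(s)|\le\Re P(s)/\Re s$ by (F4). Since $P$ is a quotient of affine functions,
\[
 |p(w_1)-p(w)|=\big|\tfrac12-s\big|\,|P'(s)|\,\frac{|\ell(w)|}{|\ell(w_1)|}\le CM\Re p(w).
\]
Combining this with \eqref{eq:w1}, $\|\ell\|\le C$ and $M\ge 1/C$, we get
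\[
 \|\ell\|\le CM,\qquad \|m-p(w)\ell\|\le CM\Re p(w).
\]
By \eqref{eq:close} we have $M|f-w|_\gamma\le C|q|^2|\ell(w)|$. So for small $|q|$, Lemma~\ref{lem:criterion} shows that $f$ is dominated.

\subsection{The left half-plane}
The following lemma completes the proof of Theorem~\ref{th:large}.

\begin{lemma}
The set $\cZ$ is dense in $D=\{\Re b<0,\ |b|>1\}$.
\end{lemma}
\begin{proof}
Let $G_{i,j}$ be a cycle of length $i+j$ with a pendant edge attached to $i$ of its vertices. The transfer matrices across the two kinds of vertices are
$\left(\begin{smallmatrix}1+b^2&2b^2\\2b^2&1+b^2\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&b\\b&1\end{smallmatrix}\right)$. Hence
\[
 Z_{L(G_{i,j})}(1,b)=(1+3b^2)^i(1+b)^j\,(1+t^iy^j),\qquad t=\frac{1-b^2}{1+3b^2},\quad y=\frac{1-b}{1+b}.
\]
On $D$ we have $0<|t|<1<|y|$. The function $\log|y|/\log|1/t|$ is positive and real-analytic on $D$, and it tends to $0$ at infinity. So on any disk in $D$ it is non-constant, and it takes a rational value $i/j$. At such a point the non-constant holomorphic function $t^iy^j$ has absolute value $1$. By the open mapping theorem, $(t^iy^j)^N=-1$ somewhere in the disk for some $N\ge3$. This gives a zero for $G_{Ni,Nj}$.
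\end{proof}

\section{Fisher zeros near $b=1$}\label{sec:one}

\subsection{Proof of Theorem~\ref{th:one}(i)}
We begin with an expansion of the kind used to prove Bernstein-type inequalities (cf.~\cite[Chapter~11]{Boas}).

\begin{lemma}\label{lem:pd}
For every stable polynomial $P$ there is a probability measure $\nu$ on $\mathbb R$ such that $P(1-u)=P(1)\int e^{isu}\,d\nu(s)$ for $0\le u\le2$.
\end{lemma}
\begin{proof}
The quotient $P(1-u)/P(1)$ is a product of factors $1-cu$ with $|1-2c|\le1$. The desired property is preserved by products and convex combinations. So it is enough to treat one factor with $1-2c=e^{i\alpha}\ne1$. The functions $e^{isu}$, for $s\in\alpha/2+\pi\Z$, form an orthogonal basis of $L^2[0,2]$. Integration by parts gives
\[
 \frac12\int_0^2(1-cu)e^{-isu}\,du=\frac{|c|^2}{s^2}.
\]
These coefficients are positive and summable. Taking $u=0$ shows that their sum is $1$.
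\end{proof}

We now take $r=0$. Clearly $1\notin\cZ$, so let $b\neq1$ satisfy the inequality in (i). Then $|b-1|\le C_0^{-2}$. Put
\[
 \beta=\log b,\qquad A_0=\frac1{2\beta},\qquad X=\Re A_0,\qquad \varepsilon=\frac{|A_0|}{X^2}=\frac{2|\beta|^3}{(\Re\beta)^2}.
\]
For large $C_0$ we have $0<1/X\le\varepsilon\le C/C_0^2$. By Lemma~\ref{lem:transfer}, it is enough to show that $e^{-\beta k^2}$ is dominated when $\varepsilon$ is small.

Write $z=e^{i\varphi}$ with $|\varphi|\le\pi$, and $u=1-\cos\varphi$. Let $\chi=1$ if the degree is even and $\chi=\cos(\varphi/2)$ if it is odd. Let $e_A$ be the series of $\chi e^{-Au}$. For $A\in\HH$ this is a test, since it is the limit of the symmetric stable signatures $e^{-A}\chi\,(1+A\cos\varphi/N)^N$.

\subsubsection*{Harnack bounds}
Let $\ell$ be a regular marginal. Then $\chi\sum_k\ell_kz^k=P(\cos\varphi)$ for a polynomial $P$. It is stable, because $(z+z^{-1})/2$ maps $\HH$ onto $\HH$. Parseval's identity and Lemma~\ref{lem:pd} give
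\[
 \ell(e_A)=P(1)\int\omega(A-is)\,d\nu(s),\qquad \omega(A)=\frac1\pi\int_0^\pi e^{-Au}\,d\varphi=e^{-A}I_0(A).
\]
By the standard asymptotics of the Bessel function $I_0$, we have $\sqrt{2\pi A}\,\omega(A)\to1$ as $\Re A\to\infty$, uniformly in $\Im A$. So for large $X$, the function $\ell(e_A)/P(1)$ has positive real part on $\{\Re A>X/4\}$.

Let $A(t)=A_0-X/2-iXt$ for real $t$. The map $\zeta=(A-A_0)/(A+\overline{A_0}-X/2)$ takes that half-plane onto $\DD$, and at $A(t)$ we have $1-|\zeta|^2=3/(4+4t^2)$. The factor in (F4) is thus at most $6(1+t^2)$, and
\begin{equation}\label{eq:h1}
 |\ell(e_{A(t)})|\le7(1+t^2)|\ell(e_{A_0})|.
\end{equation}
This extends to all admissible $\ell$. If $\ell(e_{A_0})=0$, then the entire function $\ell(e_A)$ vanishes on a line, and hence everywhere. Its derivatives at $0$ then show that $\ell=0$ on $W_v$. For admissible $\ell\ne0$ and $\ell$-positive $m$, we apply (F4) to $p(e_A)$ and use \eqref{eq:h1} to get
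\begin{equation}\label{eq:h2}
 \big|(m-p(e_{A_0})\ell)(e_{A(t)})\big|\le42(1+t^2)^2|\ell(e_{A_0})|\Re p(e_{A_0}).
\end{equation}

\subsubsection*{Expanding the Ising signature}
By Poisson summation, $\sum_ke^{-\beta k^2}z^k$ is a non-zero multiple of
\[
 f=\sum_{j\in\Z}(-1)^{jd}e^{-A_0(\varphi-2\pi j)^2/2}=\chi\,\Theta(u),
\]
where $\Theta$ is an entire function. Put $\sigma=Xu$ and
\[
 \Gamma(\sigma)=e^{-\sigma/2}\big(\Theta(u)e^{A_0u}-1\big),\qquad0\le\sigma\le2X.
\]
We claim that $\Gamma$ has norm at most $C\varepsilon$ in the Sobolev space $H^5[0,2X]$.

First let $0\le u\le1$, and consider the term $\Theta_0=\chi^{-1}e^{-A_0\varphi^2/2}$. We have $\Theta_0e^{A_0u}=e^S$, where $S=-A_0(\varphi^2/2-u)-\log\chi$. As functions of $u$, both $\varphi^2/2-u=O(u^2)$ and $\log\chi=O(u)$ are analytic for $|u|<2$. So $S$ and its first five derivatives in $\sigma$ are bounded by $C\varepsilon(1+\sigma)^2$. Also $|e^S|\le\sqrt2$, as $\varphi^2/2\ge u$. Thus $e^{-\sigma/2}(e^S-1)$ and its first five derivatives are bounded by $C\varepsilon(1+\sigma)^{10}e^{-\sigma/2}$.

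The remaining parts of $\Gamma$ are exponentially small. Given $u_0\in[0,2]$, take a circle around $u_0$, of radius $X^{-4}$ or $3X^{-4}$, that has distance at least $X^{-4}$ from $2$. On this circle $|\chi^{-1}|\le CX^2$, and $\varphi$ can be chosen within $CX^{-2}$ of its value $\varphi_0\in[0,\pi]$ at $u_0$. Since $|A_0|\le X^2$, the $j$th term of $f$ has absolute value at most
\[
 \exp\big(-X(\varphi_0-2\pi j)^2/2+C(1+|j|)\big).
\]
So on the circle, $\Theta-\Theta_0$ (if $u_0\le1$) or $\Theta$ (if $u_0\ge1$) is $O(X^2e^{-\pi^2X/8})$. The factor $e^{(A_0-X/2)u}$ is $O(e^X)$ there. As $\pi^2/8>6/5$, Cauchy's estimates bound their product and its first five derivatives by $CX^{22}e^{-X/5}$. The term $e^{-\sigma/2}$ on $[X,2X]$ is smaller still. Since $1/X\le\varepsilon$, the claim follows.

Extend $\Gamma$ to a function of norm at most $C\varepsilon$ in $H^5(\mathbb R)$, and write $\Gamma(\sigma)=\int e^{it\sigma}\eta(t)\,dt$. By the definition of $\Gamma$, and by Plancherel's theorem and Cauchy--Schwarz,
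\[
 f-e_{A_0}=\int e_{A(t)}\,\eta(t)\,dt,\qquad\int(1+t^2)^2|\eta(t)|\,dt\le C\varepsilon .
\]
Now \eqref{eq:h1}, \eqref{eq:h2} and Lemma~\ref{lem:criterion} show that $f$ is dominated for small $\varepsilon$.\qed

\subsection{Proof of Theorem~\ref{th:one}(ii)}
We use the coordinate $s=\pi^2/\beta\in\HH$, where $b=e^\beta$. Let $\theta(\varphi)=\sum_{k\in\Z}e^{-\beta k^2+ik\varphi}$. By the triple product identity, $\theta(0)\ne0$.

Differentiating the identity $\theta(0)=\sqrt{s/\pi}\sum_je^{-j^2s}$ shows that $\sum_kk^2e^{-\beta k^2}$ vanishes exactly when $\sum_j(1-2j^2s)e^{-j^2s}$ does. At
\[
 s=\log(8\pi M)+2\pi i(M+\tfrac14)+\zeta,
\]
the last sum tends to $1-e^{-\zeta}$, locally uniformly in $\zeta$, as the integer $M$ tends to infinity. By Hurwitz's theorem, $\sum_kk^2e^{-\beta k^2}$ therefore has zeros $s_M$ with $\Re s_M\to\infty$ and $\Re s_M>\log|s_M|$.

We claim that the vertical segment from $s_M$ to $\Re s_M$ contains a point with $b\in\overline\cZ$. This is enough. Indeed, such a point has $\Re s>\log|s|$, so
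\[
 \Re\beta=\pi^{-2}|\beta|^2\Re s>\pi^{-2}|\beta|^2\log(1/|\beta|).
\]
As $M\to\infty$ we have $\beta\to0$ and $b-1=\beta+O(|\beta|^2)$. Since $\pi^2<10$, the inequality in (ii) holds at this point for large $M$, and hence also at nearby points of $\cZ$.

Suppose that the claim fails. Then the segment lies in an open rectangle $U\subset\HH$ on which $b\notin\cZ$. By Hurwitz's theorem we can fix a large even $d$ such that
\[
 D_2=\sum_k\binom d{d/2+k}k^2e^{-\beta k^2}
\]
vanishes at some $s^*\in U$. The function $D_0=\sum_k\binom d{d/2+k}e^{-\beta k^2}$ has no zero in $U$, as it is a non-zero multiple of the partition function of the line graph of a star.

For even $N$, let $T_N$ be the value of $T$ for the complete bipartite graph $K_{d,N}$, with all signatures equal to $e^{-\beta k^2}$. On $U$ define
\[
 \Psi_N=\log\big((2\pi N)^{d/2}\,T_N/D_0^N\big),
\]
with the branch that is real for real $s$.

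For real $s$, let $Y$ be the random vector in $\{\pm\frac12\}^d$ with probabilities $e^{-\beta(Y_1+\dots+Y_d)^2}/D_0$. Let $\Sigma$ be its covariance matrix. The entries of $\Sigma$ extend holomorphically to $U$, and its row sums equal $D_2/(dD_0)$. Hence $\det\Sigma=0$ at $s^*$. By Fourier inversion,
\[
 \frac{T_N}{D_0^N}=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\big(\EE e^{i\langle\varphi,Y\rangle}\big)^N\prod_{i=1}^d\theta(\varphi_i)\,d\varphi .
\]
The characteristic function has absolute value less than $1$ on this cube, except at $\varphi=0$. Fix a compact real interval $I\subset U$. For every $J$, Laplace's method gives, uniformly on $I$,
\[
 \Psi_N=\Psi+\sum_{j=1}^{J-1}c_j(s)N^{-j}+O(N^{-J}),\qquad \Psi=d\log\theta(0)-\tfrac12\log\det\Sigma .
\]
On compact subsets of $U$ we have $\Re\Psi_N\le O(N)$, since $|T_N|\le2^{dN}$. So $\Psi_N=O(N)$ there, by the Borel--Carath\'eodory inequality.

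We now use Richardson extrapolation. Choose $a_1,\dots,a_J$ with $\sum_ia_i=1$ and $\sum_ia_ii^{-j}=0$ for $1\le j<J$, and put $\widetilde\Psi_N=\sum_ia_i\Psi_{iN}$. Then $\widetilde\Psi_{2N}-\widetilde\Psi_N$ is $O(N^{-J})$ on $I$ and $O(N)$ on compact subsets of $U$. Let $U'$ be an open rectangle that contains $I$ and $s^*$, with closure in $U$. By the two-constants theorem there is $\alpha>0$, independent of $J$, such that
\[
 \widetilde\Psi_{2N}-\widetilde\Psi_N=O\big(N^{1-\alpha(J+1)}\big)\qquad\text{on }U'.
\]
For large $J$ it follows that $\widetilde\Psi_{2^i}$ converges uniformly on $U'$ to a holomorphic extension of $\Psi$. Then $\det\Sigma=\theta(0)^{2d}e^{-2\Psi}\ne0$ throughout $U'$. This contradicts $\det\Sigma=0$ at $s^*$.\qed

\section{Further remarks}\label{sec:remarks}
Domination is checked one vertex at a time. So the zero-free statements in Theorems~\ref{th:main}, \ref{th:large} and~\ref{th:one}(i) remain true if the clique of $L(G)$ at each vertex $v$ has its own interaction $b_v$, provided that all $b_v$ lie in the region of the theorem in question.

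The compact set $\Omega$ in Theorem~\ref{th:main} cannot be replaced by the sector $\HH$, although this is possible for bounded degree~\cite{BCR}. For the star with $d$ edges, the roots of $Z_{L(G)}(\cdot,b)$ sum to $-db^{d-1}$. If $0<|\arg b|<\pi/2$, then this sum lies in $\HH$ for a suitable $d$, and so does one of the roots.

Theorem~\ref{th:one} leaves open the exact order of contact at $b=1$.

\begin{question}
Is there a constant $C$ such that every $b\in\cZ$ close enough to $1$ satisfies $\Re b\le1+C|b-1|^2\log(1/|b-1|)$?
\end{question}

\end{document}
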